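\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[text={6.5in,8.6in},centering]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\C{\mathcal{C}}
\def\U{\mathcal{U}}
\def\N{\mathbb{N}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\eps{\varepsilon}


\begin{document}

\title{A short proof of the Ramsey goodness of the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $r(K_s,Q_n)$ be the least $N$ for which each red-blue colouring of $E(K_N)$ has a blue $K_s$ or a red copy of the $n$-dimensional hypercube. Fiz Pontiveros, Griffiths, Morris, Saxton and Skokan settled a problem of Burr and Erd\H{o}s by proving that $r(K_s,Q_n) = (s-1)(2^n-1)+1$ once $n$ is large in terms of $s$. We give a short proof of this theorem, which uses only averaging, greedy embedding and Hall's theorem. It also lowers the threshold for $n$ from a tower-type function of $s$ to a doubly exponential one.
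\end{abstract}

\maketitle

\section{Introduction}

For graphs $F$ and $H$, the \emph{Ramsey number} $r(F,H)$ is the least $N$ for which a blue $F$ or a red $H$ is unavoidable when the edges of $K_N$ are coloured red and blue. Exact values are rare, and many of the known ones arise when $F$ is a fixed clique and $H$ is large and sparse. Here we take $H$ to be the hypercube $Q_n$, whose vertices are the elements of $\{0,1\}^n$, two of them being adjacent if they are at Hamming distance one. Our aim is a short proof of the theorem of Fiz Pontiveros, Griffiths, Morris, Saxton and Skokan~\cite{FGMSS} which determines $r(K_s,Q_n)$ for large $n$.

Colour $s-1$ disjoint cliques of order $v(H)-1$ red, and all edges between them blue. This shows that
\begin{equation}\label{eq:lower}
r(K_s,H) \, \ge \, (s-1)\big( v(H) - 1 \big) + 1
\end{equation}
whenever $H$ is connected, and $H$ is called \emph{$s$-good} if equality holds. Chv\'atal~\cite{Ch} proved that trees are $s$-good, and in 1983 Burr and Erd\H{o}s~\cite{BE} asked which other sparse graphs are. Bounded degree is not enough, as Brandt~\cite{Br} showed using expanders. On the other hand, large connected graphs are $s$-good if they have bounded degree and sublinear bandwidth, by a theorem of Allen, Brightwell and Skokan~\cite{ABS}, or if they have bounded degeneracy and small separators, by a theorem of Nikiforov and Rousseau~\cite{NR}.

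Neither result applies to $Q_n$, which is $n$-regular, and the question of Burr and Erd\H{o}s about this graph stayed open for thirty years. Conlon, Fox, Lee and Sudakov~\cite{CFLS} proved that $r(K_s,Q_n) = O_s(2^n)$. The authors of~\cite{FGMSS} then found the asymptotics for $s = 3$ in~\cite{triangle}, before obtaining the exact result for every $s$. (For the diagonal problem, the bound $r(Q_n,Q_n) = O(2^n)$ has recently been announced in~\cite{OpenAI}. We make no use of it.) We prove the main theorem of~\cite{FGMSS} in the following explicit form.

\begin{thm}\label{thm:main}
If $s,n \in \N$ and $\log_2 n \ge (51s)^{65s^3}$, then
\[
r(K_s,Q_n) \, = \, (s-1)(2^n-1) + 1.
\]
\end{thm}

For comparison, the argument of~\cite{FGMSS} needs $n$ to exceed a tower of height about $s^{2s}$. That paper also describes an extension in which $K_s$ is replaced by an arbitrary fixed graph, which we do not treat here.

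The outer frame of our proof is taken from~\cite{FGMSS}. We split almost all of the vertices into $k$ parts, inside which the blue degrees are very small, and declare certain pairs of parts to be linked. If a connected family of parts has noticeably more than $2^n$ vertices, then we embed $Q_n$ by walking through this family and laying down the layers of a smaller cube $Q_m$ in order. Otherwise the colouring is close to the one that gives~\eqref{eq:lower}, and the pigeonhole principle finishes the proof.

The simplification comes from the choice of link. In~\cite{FGMSS}, parts are linked by many small red complete bipartite graphs. These are extended to copies of $Q_m$, and each copy is contracted to a point. The contraction can multiply blue degrees by $2^m$, so the partition must have blue degrees exponentially small in $k$. Such a partition is found only at the scale of an iterated logarithm of $n$, and a hierarchy of successively finer assignments is then needed to embed the cube.

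We contract nothing. Our links are built from \emph{bridges}, which are pairs of sets of size at least $2^n/n^{O_s(1)}$ that span very few blue edges. Each side of a bridge has room for a whole layer of $Q_m$ multiplied by a large subcube, and the cost of using bridges is only polynomial in $m$. We can therefore take $k$ between $\log n$ and $n^{1/20}$, and a single assignment of pieces of the cube to sets of vertices suffices. The hierarchy disappears, together with the multicolour Ramsey numbers, the K\H{o}v\'ari--S\'os--Tur\'an theorem and the concentration inequalities. The partition itself comes from a short increment argument.

Two further ideas are borrowed. Placing subcubes in almost red sets, with few blue edges between the sets of adjacent subcubes, is the method of~\cite{CFLS}. The walk goes back to the `snakes' of~\cite{triangle}, which were in turn inspired by~\cite{ABS}. Other debts are noted where they occur.

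We construct the partition in Section~\ref{sec:partition} and find bridges in Section~\ref{sec:bridges}. Section~\ref{sec:embed} contains the embedding, and Section~\ref{sec:proof} the deduction of Theorem~\ref{thm:main}.

\subsection*{Notation}

Theorem~\ref{thm:main} is trivial for $s \le 2$, and its lower bound is~\eqref{eq:lower}. We therefore fix $s \ge 3$, an integer $n$ as in the theorem, and a red-blue coloured complete graph $G$ with no blue $K_s$ whose vertex set $V$ has size $(s-1)(2^n-1)+1$. Our task is to find $Q_n$ in the red graph $G_R$.

The blue graph is $G_B$, and $N_B(v)$ is the blue neighbourhood of $v$. For non-empty sets $X,Y \subset V$, which may overlap, $d_B(X,Y)$ is the proportion of pairs $(x,y) \in X \times Y$ such that $xy$ is a blue edge, and $d_B(v,Y) = d_B(\{v\},Y)$. Logarithms are to base $2$. Let $\eps$ be the power of $2$ with
\[
\frac{1}{16s} \, < \, \eps \, \le \, \frac{1}{8s}.
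\]
The full hypothesis on $n$ is used only once, in~\eqref{eq:kbound}. Elsewhere $\log n \ge 100s$ is enough.

\section{A partition of $K_s$-free graphs}\label{sec:partition}

The goal of this section is the following proposition, a polynomial counterpart of~\cite[Proposition~2.1]{FGMSS}. The point is that the degrees are much smaller than the average size of a part.

\begin{prop}\label{prop:partition}
There exist an integer $k$ with $\log n \le k \le n^{1/20}$, and a family $\U$ of at most $k$ disjoint subsets of $V$, such that:
\begin{itemize}
\item[$(a)$] at most $\eps 2^n$ vertices lie in no member of $\U$;
\item[$(b)$] $\Delta\big( G_B[U] \big) \le 2^n / k^{50}$ for every $U \in \U$.
\end{itemize}
\end{prop}

Neighbourhoods of a few random vertices are a familiar way to partition a clique-free graph (see, for example,~\cite{FHM}). We shall sort the vertices according to the largest clique that they see in a small set $T$. If many vertices had large degree in their own class, then enlarging $T$ at random would make many of these cliques grow, and this cannot happen often.

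\begin{proof}[Proof of Proposition~\ref{prop:partition}]
For $v \in V$ and $T \subset V$, let $\omega(v,T)$ be the order of a largest blue clique in $N_B(v) \cap T$, and set
\[
f(t) \, = \, \max_{|T| \le t} \, \sum_{v \in V} \omega(v,T).
\]
Then $0 \le f(t) \le s^2 2^n$ for every $t$. Let $t_0 = \lceil \log n \rceil$ and $t_{i+1} = t_i^{51s}$. There is some $i < 2s^2/\eps \le 32s^3$ with $f(t_{i+1}) - f(t_i) \le \eps 2^{n-1}$. Put $t = t_i$ and $k = t^s$, so that $t_{i+1} = k^{51}$. We have $k \ge \log n$, and our hypothesis on $n$ gives
\begin{equation}\label{eq:kbound}
\log k \, \le \, (51s)^{32s^3} \log t_0 \, \le \, (51s)^{32s^3} \sqrt{\log n} \, \le \, \frac{\log n}{20}.
\end{equation}

Let $T$ attain the maximum in $f(t)$, and label each $v \in V$ with a largest blue clique in $N_B(v) \cap T$, which may be empty. Labels have at most $s-2$ elements, so there are at most $t^s = k$ of them. Call $v$ \emph{bad} if more than $2^n/k^{50}$ of its blue neighbours have the same label as $v$. If $u$ is any such neighbour, then $u$ together with the common label forms a blue clique in $N_B(v)$, and hence $\omega(v, T \cup \{u\}) > \omega(v,T)$.

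Form $T'$ by adding to $T$ a sample of $sk^{50}$ independent uniformly random vertices, and note that $|T'| \le k^{51}$. Since $|V| \le s2^n$, each bad vertex $v$ satisfies $\omega(v,T') > \omega(v,T)$ with probability at least $1 - 1/e > 1/2$, while $\omega(v,T') \ge \omega(v,T)$ always holds. Taking expectations, the number of bad vertices is at most
\[
2 \big( f(k^{51}) - f(t) \big) \, \le \, \eps 2^n.
\]
Discard the bad vertices, and obtain $\U$ by grouping the others according to their labels.
\end{proof}

From now on we fix $k$ and $\U$ as in the proposition, and call the members of $\U$ \emph{parts}.

\section{Sparse sets and bridges}\label{sec:bridges}

In this section we show that bridges are the only obstruction to building a blue clique across several large sets. Set
\[
\beta = n^{-4} \qquad \text{and} \qquad b = \beta^{s^2+1} 2^n.
\]

\begin{defn}
A set $X \subset V$ is \emph{sparse} if $|X| \ge b$ and $d_B(X,X) \le \beta$. A \emph{bridge} between disjoint sets $A$ and $A'$ is a pair of sparse sets $X \subset A$ and $Y \subset A'$ with $d_B(X,Y) \le \beta$.
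\end{defn}

\begin{prop}\label{prop:bridge}
Let $1 \le r \le s$, and let $A_1,\ldots,A_r \subset V$ be disjoint sets, each of size at least $\beta^{-rs} b$. Then either there is a bridge between two of them, or there is a blue $K_r$ with one vertex in each.
\end{prop}

Note that sets of size at least $\beta 2^n$ are always large enough. The proposition is a variant of the greedy embedding lemmas of Erd\H{o}s and Hajnal~\cite{EH} and of Graham, R\"odl and Ruci\'nski~\cite{GRR}. We begin with a standard fact, which appears in a similar form as~\cite[Lemma~3.5]{FGMSS}.

\begin{lemma}\label{lem:sparse}
Every $A \subset V$ with $|A| \ge \beta^{1-s} b$ has a sparse subset of size at least $\beta^{s-1}|A|$.
\end{lemma}

\begin{proof}
While $d_B(A,A) > \beta$, pick $v \in A$ with $d_B(v,A) > \beta$ and replace $A$ by $N_B(v) \cap A$. Each replacement lowers the order of the largest blue clique in $A$, so there are at most $s-1$ of them.
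\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bridge}]
We use induction on $r$, the case $r = 1$ being trivial. For each $j \ge 2$, let $Y_j \subset A_j$ be a sparse set with $|Y_j| \ge \beta^{s-1}|A_j|$. If some $v \in A_1$ has $d_B(v,Y_j) \ge \beta$ for every $j \ge 2$, then the sets $N_B(v) \cap Y_j$ have size at least $\beta^{-(r-1)s} b$. By induction we find either a bridge between two of them, or a blue $K_{r-1}$ to which we can add $v$.

Otherwise there is some $j \ge 2$ such that at least $|A_1|/s \ge \beta^{1-s} b$ vertices $v \in A_1$ satisfy $d_B(v,Y_j) < \beta$. By Lemma~\ref{lem:sparse} these vertices include a sparse set $X$, and $(X,Y_j)$ is a bridge.
\end{proof}

We shall also need to cut sparse sets and bridges down to size.

\begin{lemma}\label{lem:trim}
Let $a,a' \le b$ be positive integers. Every sparse set has a subset $X'$ of size $a$ with $d_B(X',X') \le \beta$. Every bridge $(X,Y)$ has subsets $X' \subset X$ and $Y' \subset Y$, of sizes $a$ and $a'$, with $d_B(X',X') + d_B(Y',Y') + d_B(X',Y') \le 3\beta$.
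\end{lemma}

\begin{proof}
Choose the subsets independently and uniformly at random. The expectation of each density is at most the corresponding density for the original sets.
\end{proof}

\section{Embedding with bridges}\label{sec:embed}

We now come to the main step. Set
\[
m = k^{10} \qquad \text{and} \qquad h = 2^n / k^3.
\]
Thus $(\log n)^{10} \le m \le \sqrt{n}$, and blue degrees inside a part are at most $2^n/m^5$.

\begin{defn}
Distinct parts $U$ and $U'$ are \emph{linked} if, for every $Z \subset V$ with $|Z| \le h$, there is a bridge between $U \setminus Z$ and $U' \setminus Z$. The \emph{link graph} is the graph on $\U$ whose edges are the linked pairs.
\end{defn}

\begin{prop}\label{prop:embed}
If the link graph has a component $\C$ with $\sum_{U \in \C} |U| \ge (1+2\eps)2^n$, then $Q_n \subset G_R$.
\end{prop}

The coordinates of $Q_n$ will play three different roles. The sum of the first $m$ coordinates decides the part to which a vertex is sent, and the next $m$ select a small almost red \emph{cell} in that part. Edges in the other $n-2m$ directions stay inside cells. A vertex therefore has at most $2m$ neighbours in other cells, and so between cells a blue density of $m^{-3}$ is acceptable. The first lemma makes this precise.

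\begin{lemma}\label{lem:greedy}
Suppose that $V(Q_n)$ is partitioned into non-empty pieces, and that the pieces $P$ are given disjoint cells $A(P) \subset V$ with $|A(P)| = (1+\eps)|P|$. Write $A_x = A(P)$ for $x \in P$. If
\begin{equation}\label{eq:greedy}
\sum_{y \,:\, xy \in E(Q_n)} \sqrt{d_B(A_x,A_y)} \, \le \, \frac{\eps}{2}
\end{equation}
for every $x \in V(Q_n)$, then $Q_n \subset G_R$.
\end{lemma}

\begin{proof}
Let $p_{xy} = \sqrt{d_B(A_x,A_y)}$. We choose images $\varphi(x) \in A_x$ one at a time. When we reach $x \in P$, each neighbour $y$ of $x$ rules out some vertices $v \in A_x$:
\begin{itemize}
\item if $y$ is not yet embedded, those with $d_B(v,A_y) > p_{xy}$;
\item if $y$ is already embedded, those in $N_B(\varphi(y))$.
\end{itemize}
In both cases at most $p_{xy}|A_x|$ vertices are ruled out: in the first by Markov's inequality, and in the second because $x$ did not rule out $\varphi(y)$. By~\eqref{eq:greedy} we lose at most $\eps|A_x|/2 \le \eps |P|$ vertices in this way. Fewer than $|P|$ vertices of $A_x$ are already in use, so there is a choice for $\varphi(x)$. The resulting map is injective and sends every edge to a red edge.
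\end{proof}

Next we distribute among the parts the \emph{layers}
\[
L_j \, = \, \big\{ x \in \{0,1\}^n \,:\, x_1 + \cdots + x_m = j \big\}, \qquad 0 \le j \le m.
\]
These are small, since $|L_j| = \binom{m}{j} 2^{n-m} \le 2^n/\sqrt{m} = h/k^2$.

\begin{lemma}\label{lem:walk}
Let $\C$ be as in Proposition~\ref{prop:embed}. There exist $W_0,\ldots,W_m \in \C$ such that:
\begin{itemize}
\item[$(i)$] $(1+\eps) \sum_{j \,:\, W_j = U} |L_j| \le |U| - h/2$ for every $U \in \C$;
\item[$(ii)$] the set $J = \{ 0 \le j < m : W_j \ne W_{j+1} \}$ has at most $2k$ elements, no two of them consecutive, and $W_j$ is linked to $W_{j+1}$ for every $j \in J$.
\end{itemize}
\end{lemma}

\begin{proof}
Each $U \in \C$ has more than $h$ vertices, since either $\C = \{U\}$ or $U$ is linked to another part. Give $U$ the \emph{quota} $(|U| - h)/(1+\eps)$. As $kh < \eps 2^n$, the quotas add up to more than $2^n$.

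Going round a spanning tree of $\C$ gives a walk in the link graph which visits every member of $\C$ and makes at most $2k$ visits in all. Follow this walk, handing out $L_0, L_1, \ldots$ in order. At each visit the current part receives two layers, and then further layers for as long as the total size of its layers is below its quota. The quotas cannot all be met, so at some point the layers run out, and then we stop. Let $W_j$ be the part that received $L_j$.

Property~$(ii)$ holds because every visit before the final one uses at least two layers. At most $4k$ layers are handed out regardless of the quotas, so no part exceeds its quota by more than $(4k+1)h/k^2$. This implies~$(i)$, since $(1+\eps)(4k+1)h/k^2 \le h/2$.
\end{proof}

It remains to choose the cells, using bridges wherever the walk changes part.

\begin{proof}[Proof of Proposition~\ref{prop:embed}]
Take $W_0,\ldots,W_m$ and $J$ from Lemma~\ref{lem:walk}. For $0 \le j \le m$ and $z \in \{0,1\}^m$, define the piece
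\[
P(j,z) \, = \, \big\{ x \in L_j \,:\, (x_{m+1},\ldots,x_{2m}) = z \big\},
\]
and call $W_j$ its \emph{home}. Its size is $\binom{m}{j}2^{n-2m}$. Since $(\log n)^{10} \le m \le \sqrt{n}$, it follows that $(1+\eps)|P(j,z)|$ is an integer which is at most $2^{n-m+1} \le b$.

Call two distinct pieces \emph{adjacent} if an edge of $Q_n$ joins them. The only pieces adjacent to $P(j,z)$ are $P(j \pm 1,z)$ and the $m$ pieces $P(j,z')$ with $z'$ at distance one from $z$. If $j \in J$, we call $P(j,z)$ and $P(j+1,z)$ \emph{twins}. By~$(ii)$, a piece has at most one twin, twins have linked homes, and all other adjacent pairs share a home.

We shall choose disjoint cells $A(P)$, with $A(P)$ a subset of the home of $P$ of size $(1+\eps)|P|$, such that
\begin{equation}\label{eq:cells}
d_B\big( A(P),A(P') \big) \, \le \,
\begin{cases}
3\beta & \text{if $P$ and $P'$ are equal or are twins,}\\
m^{-3} & \text{if $P$ and $P'$ are adjacent but are not twins.}
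\end{cases}
\end{equation}
This is enough. Indeed, only edges in the first $2m$ directions leave a piece, so the sum in~\eqref{eq:greedy} is then at most $n\sqrt{3\beta} + 2m \cdot m^{-3/2} \le \eps/2$, and Lemma~\ref{lem:greedy} applies.

We treat the pairs of twins first, one pair at a time, and then the remaining pieces one by one. When the turn of a piece $P$ with home $U$ comes, say that $v \in U$ is \emph{unsuitable} for $P$ if $d_B(v,A(P')) > m^{-3}$ for some adjacent piece $P'$ whose cell has already been chosen. Such a $P'$ is not the twin of $P$, so $A(P') \subset U$, and each vertex of $A(P')$ has at most $2^n/m^5$ blue neighbours in $U$. By double counting, $P'$ makes at most $2^n/m^2$ vertices unsuitable. Hence at most
\[
(m+2) \, 2^n/m^2 \, \le \, h/4
\]
vertices are unsuitable for $P$. The second line of~\eqref{eq:cells} will hold provided that each cell avoids the vertices unsuitable for its piece.

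Suppose that we are treating a pair of twins. Twins occur in at most $4k$ layers, so the cells chosen so far cover at most $(1+\eps) \cdot 4k \cdot h/k^2 \le h/2$ vertices. Let $Z$ consist of these vertices and those unsuitable for either twin. Then $|Z| \le h$, so there is a bridge between the two homes which avoids $Z$. Lemma~\ref{lem:trim} cuts it down to the two required cells.

Suppose instead that $P$ has no twin. By~$(i)$, at least $h/2$ vertices of its home are unused, and so at least $h/4 \ge \beta 2^n$ are both unused and suitable. These include a sparse set, by Lemma~\ref{lem:sparse}, and Lemma~\ref{lem:trim} cuts it down to the required cell.
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first use Propositions~\ref{prop:bridge} and~\ref{prop:embed} to show that, if $G$ has no red cube, then it resembles the colouring which gives~\eqref{eq:lower}. This is a weak form of the stability theorem of~\cite{FGMSS}.

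\begin{prop}\label{prop:stability}
If $Q_n \not\subset G_R$, then there exist sets $C_1,\ldots,C_{s-1} \subset V$, each of size at least $\frac{3}{4} \cdot 2^n$, such that every $v \in V$ has fewer than $2^n/n^2$ blue neighbours in at least one of them.
\end{prop}

\begin{proof}
For each pair of parts which is not linked, choose a set of at most $h$ vertices whose removal leaves no bridge between them. Let $Z$ be the union of these sets, so that $|Z| \le k^2 h = 2^n/k$. For each component $\C_i$ of the link graph, let $C_i = \bigcup_{U \in \C_i} U \setminus Z$. Call a set of vertices \emph{large} if it has at least $2^n/n^2$ elements.

\begin{claim*}
If $1 \le r \le s$ and $A_1,\ldots,A_r$ are large subsets of $r$ different sets $C_i$, then there is a blue $K_r$ with one vertex in each $A_j$.
\end{claim*}

Indeed, each $A_j$ meets some part $U_j$ in at least $2^n/(kn^2) \ge \beta 2^n$ vertices. No two of the $U_j$ are linked, and the $A_j$ avoid $Z$, so there is no bridge between any two of the sets $A_j \cap U_j$. The claim now follows from Proposition~\ref{prop:bridge}.

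As there is no blue $K_s$, at most $s-1$ of the sets $C_i$ are large. Between them, the large ones contain at least
\[
|V| - \eps 2^n - |Z| - k \cdot 2^n/n^2 \, \ge \, (s - 1 - 2\eps) 2^n
\]
vertices, and by Proposition~\ref{prop:embed} each has fewer than $(1+2\eps)2^n$. Since $\eps \le 1/(8s)$, there must be exactly $s-1$ of them, say $C_1,\ldots,C_{s-1}$, and each has size at least
\[
(s-1-2\eps)2^n - (s-2)(1+2\eps)2^n \, \ge \, \tfrac{3}{4} \cdot 2^n.
\]
Finally, if $N_B(v) \cap C_i$ were large for every $i \le s-1$, then the claim would give a blue $K_{s-1}$ in $N_B(v)$, and hence a blue $K_s$.
\end{proof}

Our last lemma embeds the cube with no vertex to spare. Finishing an embedding with a perfect matching is a standard device; see, for example, Alon and F\"uredi~\cite{AF}.

\begin{lemma}\label{lem:final}
Let $C,T \subset V$ be sets, not necessarily disjoint, with $|C| \ge \frac{3}{4} \cdot 2^n$ and $|T| = 2^n$. If every vertex of $T$ has at most $2^n/n^2$ blue neighbours in $C$, then $Q_n \subset G_R$.
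\end{lemma}

\begin{proof}
By double counting, at most $2^{n-2}$ vertices of $C$ have more than $2^{n+2}/n^2$ blue neighbours in $T$. Choose a set $X$ of $2^{n-1}$ of the other vertices of $C$, and a set $Y \subset T \setminus X$ of size $2^{n-1}$. The blue bipartite graph between $X$ and $Y$ has maximum degree at most $2^{n+2}/n^2$.

Map the vertices of $Q_n$ of even weight bijectively onto $X$. Say that a vertex $y$ of odd weight is \emph{compatible} with $v \in Y$ if $v$ is joined in red to the images of all $n$ neighbours of $y$. Each $y$ is incompatible with at most $n \cdot 2^{n+2}/n^2 \le 2^{n-2}$ vertices $v$, and each $v$ with at most the same number of vertices $y$. The bipartite graph of compatible pairs thus has $2^{n-1}$ vertices on each side and minimum degree at least $2^{n-2}$. By Hall's theorem it has a perfect matching, which completes the embedding.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
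Suppose that $Q_n \not\subset G_R$, and let $C_1,\ldots,C_{s-1}$ be given by Proposition~\ref{prop:stability}. Since $|V| > (s-1)(2^n-1)$, there are an index $i$ and a set $T$ of $2^n$ vertices, each of which has fewer than $2^n/n^2$ blue neighbours in $C_i$. Lemma~\ref{lem:final} now gives a red $Q_n$, a contradiction.
\end{proof}

\end{document}
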